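\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\vc u}
\renewcommand{\rho}{\varrho}
\newcommand{\ovr}{{\overline{\rho}}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\allowdisplaybreaks

\title[Symmetric van der Waals flows]{Spherically symmetric compressible Navier-Stokes flows under the van der Waals pressure law}
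\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier-Stokes equations with constant viscosities in a ball of dimension one, two, or three, for a pressure that blows up at a maximal density $\ovr$. For large spherically symmetric data, with vacuum and discontinuous densities allowed, we construct global finite energy weak solutions whenever the pressure is convex and not integrable near $\ovr$. This covers the singularities $(\ovr-\rho)^{-\beta}$ for all $\beta\geq 1$, and in particular the isothermal van der Waals law at every temperature. The three-dimensional theory has so far required $\beta>5/2$. For $\beta<1$ we give smooth data and a force for which no symmetric weak solution exists, so the threshold $\beta=1$ is sharp. The main step is to obtain equi-integrability of the pressure from an entropy flux evaluated along a comparison density.
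\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large weak solutions of the compressible Navier-Stokes equations are well understood for the pressure $p(\rho)=\rho^\gamma$. We refer to \cite{Lions,FNP} for general data, and to \cite{Hoff,JZ} for spherically symmetric data, where the full range $\gamma\geq1$ can be reached. The standard model of a real gas, however, is the law of van der Waals \cite{vdW}. At a fixed temperature it reads
\begin{align}\label{vdW}
p(\rho)=\frac{\Theta\rho}{\ovr-\rho}-A\rho^2,\qquad \Theta>0,\quad A\geq0 .
\end{align}
It has a simple pole at the packing density $\ovr$, and it is not monotone at low temperatures.

The existence theory for singular pressures $p\approx(\ovr-\rho)^{-\beta}$ needs a much stronger singularity than that. In three dimensions, Feireisl and Zhang \cite{FZ} treated $\beta\geq3$, and Feireisl, Lu, and M\'alek \cite{FLM} lowered this to $\beta>5/2$. Restrictions of the same kind appear in later work, such as \cite{PZ,FLN}. In one dimension, regular solutions with positive density are stated for $\beta>1$ in \cite{BPZ}. They are also stated in \cite{HMSW} for \eqref{vdW} coupled with an Allen-Cahn equation. The bound $\sup\rho<\ovr$ in \cite[Lemma~2.3]{HMSW} is deduced from the fact that $|\{\rho\geq\ovr-\delta\}|\to0$ as $\delta\to0$, a step we are unable to follow. We use neither of these two results. Solutions near a stable equilibrium are studied, for example, in \cite{ZZ}. We know of no large-data existence theorem for the barotropic system with pressure \eqref{vdW} in dimension two or three, with or without symmetry.

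We settle the existence question in the spherically symmetric class, with the center included. Weak solutions exist for every $\beta\geq1$, and they may fail to exist for every $\beta<1$. Non-symmetric flows in dimensions two and three are not covered by our argument, and we do not prove that the density stays uniformly below $\ovr$.

\medskip
\noindent\textbf{Challenges for a simple pole.} For \eqref{vdW} the energy controls only $\log(\ovr-\rho)$. One has to show separately that approximate pressures do not concentrate to a measure. In \cite{FZ,FLM} this is done by testing the momentum equation with an antidivergence of $b(\rho)=\log(\ovr-\rho)$. The time derivative of this test function contains $\div\vu/(\ovr-\rho)$. For $\beta=1$ this is the product of an $L^2$ function and an $L^1$ function, and the method stops.

We keep a test function of this form, but with \emph{bounded} $b$, and we apply it to an entropy balance instead of the momentum equation. The entropy is odd in the velocity. It grows no faster than the energy, whereas its flux is positive and superlinear in the pressure. Such entropies were used for isentropic gases by Lions, Perthame, and Tadmor \cite{LPT} and by LeFloch and Westdickenberg \cite{LW}, and for viscous flows by Chen and Perepelitsa \cite{CP}. We construct one for a general singular pressure by means of the telegraph process of Goldstein and Kac \cite{Kac}.

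As in \cite{CP}, the viscous terms in the entropy balance require an estimate of the density gradient, of the type going back to Kanel' \cite{Kanel} (see also \cite{BD}). No such estimate holds for our data. We therefore evaluate the entropy along a \emph{comparison density} $\hr$. Along a particle path, the density solves an ordinary differential equation driven by the effective pressure, a fact central to \cite{KS}. We let $\hr$ solve the same equation with constant initial value. Then $\rho\leq\hr<\ovr$, the function $\hr$ has the missing regularity, and the difference of the two pressures is dissipated in $L^2$.

\medskip
\noindent\textbf{Notation.} Function spaces are written in the same way for scalars and vectors, and $C_w$ refers to weak continuity in time. We write $a\lesssim b$ for $a\leq Cb$, where $C$ may depend on the data, the pressure, and $T$, but not on the approximation index $n$. Further dependencies are shown by subscripts. Densities and velocities are extended by zero outside their domain. We put $m=d-1$ and $a_+=\max\{a,0\}$.

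\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:model} contains the setting and the two theorems. The estimates are derived in Section~\ref{sec:bounds}. We pass to the limit in Section~\ref{sec:conv} and identify the pressure in Section~\ref{sec:strong}. Section~\ref{sec:sharp} treats $\beta<1$. The entropy is constructed in Appendix~\ref{app:entropy} and the approximate solutions in Appendix~\ref{app:approx}.


\section{Setting, weak solutions, and main results}\label{sec:model}

\subsection{The equations and the pressure}
Let $d\in\{1,2,3\}$, $\Omega=B_R(0)\subset\R^d$, and $T>0$. We consider
\begin{align}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0 & \text{in }(0,T)\times\Omega,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla p(\rho)=\div\ms(\nabla\vu)+\rho\vc f & \text{in }(0,T)\times\Omega,\\
\vu=0 & \text{on }(0,T)\times\del\Omega,\\
\rho(0)=\rho_0,\quad(\rho\vu)(0)=\vc m_0 & \text{in }\Omega.
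\end{cases}
\end{align}
Here $\ms(\nabla\vu)=\mu(\nabla\vu+\nabla^T\vu)+\lambda\div\vu\,\mathbb I$, with constants $\mu>0$ and $\nu:=2\mu+\lambda>0$. Our assumption on the pressure is
\begin{align}\label{hyp}
p\in C^1([0,\ovr))\cap C^2((0,\ovr)),\quad p(0)=0,\quad p\text{ is convex near }\ovr,\quad\int_0^{\ovr}p(\xi)\dd\xi=+\infty .
\end{align}
It holds for \eqref{vdW}, and for $\rho^\varsigma(\ovr-\rho)^{-\beta}$ with $\varsigma\geq1$ and $\beta\geq1$. The last condition in \eqref{hyp} says that the pressure potential
\begin{align*}
P(\rho)=\rho\int_{\ovr/2}^\rho\frac{p(\xi)}{\xi^2}\dd\xi
\end{align*}
tends to infinity at $\ovr$.

We call a scalar function \emph{symmetric} if it depends on $x$ only through $r=|x|$, and a vector field symmetric if it has the form $\vu=u(r)x/r$. For $d=1$ this is no restriction, since it describes the problem on $(0,R)$ with arbitrary data and no-slip conditions at both ends. If $\vu\in W^{1,2}_0(\Omega)$ is symmetric, then $\nabla\vu$ is a symmetric matrix, and integration by parts gives
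\begin{align}\label{radial}
\div\ms(\nabla\vu)=\nu\nabla\div\vu,\qquad
\int_\Omega|\div\vu|^2\dd x=\int_\Omega|\nabla\vu|^2\dd x=\int_\Omega\Big(u_r^2+\frac{mu^2}{r^2}\Big)\dd x .
\end{align}

\subsection{Weak solutions and main results}
We take symmetric data such that, for some constant $\rho^*<\ovr$,
\begin{align}\label{data}
\begin{gathered}
0\leq\rho_0\leq\rho^*,\qquad\int_\Omega\rho_0\dd x>0,\qquad\vc m_0=0\text{ on }\{\rho_0=0\},\\
\frac{|\vc m_0|^2}{\rho_0}\in L^1(\Omega),\qquad\vc f\in L^1(0,T;L^2(\Omega)).
\end{gathered}
\end{align}

\begin{defin}\label{def}
A pair $(\rho,\vu)$ is a \emph{renormalized finite energy weak solution} of \eqref{NSE} if the following holds.
\begin{itemize}[leftmargin=*]
\item We have $0\leq\rho<\ovr$ a.e.\ in $(0,T)\times\Omega$, and
\begin{gather*}
p(\rho)\in L^1((0,T)\times\Omega),\qquad\vu\in L^2(0,T;W^{1,2}_0(\Omega)),\\
\rho\in C([0,T];L^1(\Omega)),\qquad\rho\vu\in C_w([0,T];L^2(\Omega)),
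\end{gather*}
with $\rho(0)=\rho_0$ and $(\rho\vu)(0)=\vc m_0$.
\item For every $b\in C^1([0,\ovr])$,
\begin{align}\label{ren}
\del_tb(\rho)+\div(b(\rho)\vu)+(\rho b'(\rho)-b(\rho))\div\vu=0\quad\text{in }\mathcal D'((0,T)\times\R^d).
\end{align}
\item For every $\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$,
\begin{align}\label{mom}
\begin{split}
&\int_0^T\!\!\int_\Omega\rho\vu\cdot\del_t\varphi+\rho\vu\otimes\vu:\nabla\varphi+p(\rho)\div\varphi\dd x\dd t\\
&\qquad=\int_0^T\!\!\int_\Omega\ms(\nabla\vu):\nabla\varphi-\rho\vc f\cdot\varphi\dd x\dd t-\int_\Omega\vc m_0\cdot\varphi(0)\dd x .
\end{split}
\end{align}
\item For a.e.\ $\tau\in(0,T)$,
\begin{align}\label{EI}
\begin{split}
&\int_\Omega\Big[\frac12\rho|\vu|^2+P(\rho)\Big](\tau)\dd x+\int_0^\tau\!\!\int_\Omega\ms(\nabla\vu):\nabla\vu\dd x\dd t\\
&\qquad\leq\int_\Omega\frac{|\vc m_0|^2}{2\rho_0}+P(\rho_0)\dd x+\int_0^\tau\!\!\int_\Omega\rho\vc f\cdot\vu\dd x\dd t .
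\end{split}
\end{align}
\end{itemize}
\end{defin}

\begin{theorem}\label{thm1}
Let $d\in\{1,2,3\}$ and $T>0$, and let $p$ satisfy \eqref{hyp}. For all symmetric data satisfying \eqref{data}, system \eqref{NSE} has a symmetric weak solution in the sense of Definition~\ref{def}. In particular, this holds for the van der Waals pressure \eqref{vdW}.
\end{theorem}

The second theorem shows that the exponent $\beta=1$ cannot be lowered.

\begin{theorem}\label{thm2}
Let $d\in\{1,2,3\}$, $T>0$, and $p(\rho)=\Theta\rho(\ovr-\rho)^{-\beta}$ with $\Theta>0$ and $0<\beta<1$. There are smooth symmetric initial data with $0<\min\rho_0\leq\max\rho_0<\ovr$, and a symmetric force $\vc f\in L^1(0,T;L^\infty(\Omega))$, for which \eqref{NSE} has no symmetric weak solution in the sense of Definition~\ref{def}.
\end{theorem}

We divide $\rho$ and $p$ by $\ovr$, and measure $t$ and $x$ in units of $\nu/\ovr$. Thus, from now on,
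\[
\ovr=1,\qquad\nu=1 .
\]


\section{Uniform bounds}\label{sec:bounds}

\subsection{Approximate solutions}
Fix $\rho_1\in[\max\{\rho^*,1/2\},1)$ such that $p'>0$ and $p''\geq0$ on $[\rho_1,1)$. We split the pressure and stiffen its singular part:
\begin{align*}
p^\sharp(\xi)&=p(\min\{\xi,\rho_1\}),&p^\flat&=p-p^\sharp,\\
p_n^\flat(\xi)&=p^\flat(\xi)+\frac{(\xi-\rho_1)_+^3}{n(1-\xi)^3},&p_n&=p^\sharp+p_n^\flat .
\end{align*}
Let $K=\max|p^\sharp|$. The functions $p^\flat\leq p_n^\flat\leq p_1^\flat$ vanish on $[0,\rho_1]$, and they are nondecreasing and convex on $[0,1)$. Set
\[
E(\rho)=\int_0^\rho\frac{p^\flat(\xi)}{\xi^2}\dd\xi,\qquad E_n(\rho)=\int_0^\rho\frac{p^\flat_n(\xi)}{\xi^2}\dd\xi .
\]
Then $E\leq E_n\leq E_1$, and $E(\rho)\to\infty$ as $\rho\to1$ by \eqref{hyp}. The potential $P_n$ of $p_n$ satisfies $P_n\geq P$, with equality on $[0,\rho_1]$, and $|P_n-\rho E_n|\lesssim1$.

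As in \cite{Hoff,JZ}, we first remove the center and work in $\Omega_n=\{1/n<|x|<R\}$, with no-slip conditions on both spheres. We choose smooth symmetric data with $0<\rho_{0,n}\leq\rho^*$ on $\overline{\Omega_n}$, with $\vu_{0,n}$ and $\vc f_n$ compactly supported in $\Omega_n$, and such that
\[
\rho_{0,n}\to\rho_0\ \text{a.e.},\qquad\sqrt{\rho_{0,n}}\,\vu_{0,n}\to\frac{\vc m_0}{\sqrt{\rho_0}}\ \text{in }L^2(\Omega),\qquad\vc f_n\to\vc f\ \text{in }L^1(0,T;L^2(\Omega)).
\]
For the rest of this section we drop the index $n$ from the unknowns and the force, and we use the mass coordinate
\[
y=\int_{1/n}^r\rho(t,r')\,r'^{\,m}\dd r'\in[0,M].
\]
For large $n$ the total mass $M=M_n$ is bounded above, and $M\geq2\delta_0$ with $\delta_0\in(0,1)$ independent of $n$. Let $v=1/\rho$, let $D$ be the divergence of the velocity, and let $G$ be the effective pressure. In the variables $(t,y)$ the system becomes
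\begin{align}\label{lag}
\begin{gathered}
r_t=u,\qquad r^mr_y=v,\qquad v_t=(r^mu)_y=vD,\\
u_t+r^mG_y=f,\qquad G=p_n(\rho)-D,\qquad u|_{y=0,M}=0 .
\end{gathered}
\end{align}

\begin{lemma}\label{lem:approx}
For each $n$, problem \eqref{lag} has a solution on $[0,T]$ with
\[
v\in W^{1,2}(0,T;W^{1,2}(0,M)),\qquad u\in L^2(0,T;W^{2,2}(0,M))\cap W^{1,2}(0,T;L^2(0,M)),
\]
and $\rho$ takes its values in a compact subset of $(0,1)$.
\end{lemma}

The proof is given in Appendix~\ref{app:approx}. This regularity justifies all computations below. The Eulerian volume element is $r^m\dd r=v\dd y$. We write
\[
\|g\|^2=\int_0^Mg^2\dd y,\qquad\|g\|_v^2=\int_0^Mg^2v\dd y .
\]
Since $v>1$, we have $\|g\|\leq\|g\|_v$ and $r^d\geq y$. Also $\int_0^Mv\dd y\leq R^d$. From $r^mu=\int_0^yvD$ and \eqref{radial} we get
\begin{align}\label{usup}
|u|\leq r^{1-d/2}\|D\|_v,\qquad m\|u/r\|_v^2\leq\|D\|_v^2 .
\end{align}

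\subsection{Bounds of energy type}
Multiplying the momentum equation by $u$ gives the energy equality
\begin{align}\label{energy}
\frac{\mathrm d}{\mathrm dt}\int_0^M\Big(\frac{u^2}2+vP_n(\rho)\Big)\dd y+\|D\|_v^2=\int_0^Muf\dd y .
\end{align}
We need a stronger version of it. By \eqref{lag}, the density solves $\del_t\log\rho+p_n(\rho)=G$. We define the \emph{comparison density} $\hr$ by
\begin{align}\label{ode}
\del_t\log\hr+p_n(\hr)=G,\qquad\hr(0,y)=\rho^* .
\end{align}
Solutions of a scalar ordinary differential equation are ordered, so $\hr\geq\rho$. Moreover,
\[
\del_tE_n(\hr)=\frac{p_n^\flat(\hr)}{\hr}\big(G-p^\sharp(\hr)-p_n^\flat(\hr)\big)\lesssim1+G^2,
\]
and $G\in L^2(0,T;W^{1,2}(0,M))$. Hence, for fixed $n$, the function $\hr$ exists on $[0,T]$ and stays in a compact subset of $(0,1)$. Taking difference quotients in $y$ shows that it has the same regularity as $v$.

We abbreviate
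\begin{gather*}
\hat v=1/\hr,\qquad\hat p=p_n^\flat(\hr),\qquad\hat P=\hr E_n(\hr),\\
s=\hat p-p_n^\flat(\rho),\qquad k=p^\sharp(\hr)-p^\sharp(\rho),
\end{gather*}
and
\begin{align}\label{DW}
\hat D:=-\del_t\log\hr=p_n(\hr)-G=D+s+k,\qquad W:=\hat p-G=D+s-p^\sharp(\rho).
\end{align}
These quantities satisfy
\begin{align}\label{alg}
0\leq s\leq\hat p,\qquad|k|\leq2K,\qquad\hat p\,|k|\leq2Ks,\qquad0\leq\hat p\,(v-\hat v)\leq vs .
\end{align}
For the third inequality, note that $k\neq0$ forces $\rho<\rho_1$, and then $s=\hat p$. The last one is equivalent to $p_n^\flat(\rho)\leq(\rho/\hr)\,p_n^\flat(\hr)$, which follows from convexity.

\begin{lemma}\label{lem:hat}
We have
\[
\sup_{t\in[0,T]}\Big(\|u\|^2+\int_0^Mv\hat P\dd y\Big)+\int_0^T\!\!\int_0^Mv\,(D^2+\hat ps)\dd y\dd t\lesssim1 .
\]
In particular, $\|D\|_v$, $\|s\|_v$, $\|\hat D\|_v$, and $\|W\|_v$ are bounded in $L^2(0,T)$ uniformly in $n$.
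\end{lemma}

\begin{proof}
Since $\del_t\hat P=-(\hat P+\hat p)\hat D$ and $v_t=vD$, we have
\[
\del_t(v\hat P)=-v\hat pD-v(\hat P+\hat p)(s+k).
\]
On the other hand, $\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2=\int_0^M\big(vD(\hat p-W)+uf\big)\dd y$. Adding the two identities gives
\begin{align*}
&\frac{\mathrm d}{\mathrm dt}\int_0^M\Big(\frac{u^2}2+v\hat P\Big)\dd y+\int_0^Mv\big(D^2+sD+\hat ps+\hat Ps\big)\dd y\\
&\qquad=\int_0^Mv\big(p^\sharp(\rho)D-(\hat P+\hat p)k\big)\dd y+\int_0^Muf\dd y .
\end{align*}
By \eqref{alg} we have $s^2\leq\hat ps$, so $D^2+sD+\hat ps\geq\frac12(D^2+\hat ps)$. Also by \eqref{alg},
\[
\big|p^\sharp(\rho)D-(\hat P+\hat p)k\big|\leq K|D|+2Ks+2K\hat P\leq\tfrac14(D^2+\hat ps)+5K^2+2K\hat P .
\]
Since $\hat P(0)=0$ and $\|f\|$ is bounded in $L^1(0,T)$, Gr\"onwall's inequality proves the estimate. The last assertion follows from \eqref{DW}.
\end{proof}

Next we estimate the gradient of $\hr$ away from the center.

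\begin{lemma}\label{lem:grad}
Let $z=r^m\del_y\log\hr$. For every $\delta\in(0,\delta_0]$,
\[
\int_0^T\!\!\int_\delta^M\mathbf 1_{\{\hr>\rho_1\}}\,p_n'(\hr)\,z^2\dd y\dd t\lesssim_\delta1 .
\]
\end{lemma}

\begin{proof}
We have $z(0)=0$ and $z_t=\frac{mu}rz-r^m\hat D_y$. Using $u_t=f-r^mG_y$ and $\hat D+G=p_n(\hr)$, we obtain
\begin{align}\label{BD}
\del_t\Big(\frac{z^2}2+uz\Big)+\hr\,p_n'(\hr)z^2=\frac{mu}r\,z(z+u)+zf-r^mu\,\hat D_y .
\end{align}
Let $\chi=\chi(y)$ be smooth, with $0\leq\chi\leq1$, $\chi=0$ on $[0,\delta/2]$, and $\chi=1$ on $[\delta,M]$. We multiply \eqref{BD} by $\chi$ and integrate. The last term gives
\[
\int_0^M\hat D\,(\chi vD+\chi'r^mu)\dd y\lesssim_\delta\|\hat D\|_v\big(\|D\|_v+\|u\|\big),
\]
which is bounded in $L^1(0,T)$ by Lemma~\ref{lem:hat}. On the support of $\chi$ we have $r^d\geq\delta/2$, so $|u|/r\lesssim_\delta\|D\|_v$ by \eqref{usup}. Finally, $|p_n'|\lesssim1$ on $[0,\rho_1]$, and $z^2/2+uz\geq z^2/4-u^2$. Hence $Z=\int_0^M\chi z^2\dd y$ satisfies
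\[
Z(\tau)+\int_0^\tau\!\!\int_0^M\chi\mathbf 1_{\{\hr>\rho_1\}}p_n'(\hr)z^2\dd y\dd t\lesssim_\delta1+\int_0^\tau\big(1+\|D\|_v+\|f\|\big)Z\dd t .
\]
We conclude by Gr\"onwall's inequality.
\end{proof}

\subsection{Improved pressure estimates}
We use the following entropy pair, which is constructed in Appendix~\ref{app:entropy}. In its statement $\rho$ stands for $1/v$.

\begin{lemma}\label{lem:entropy}
For every $n$ there are functions $\eta(v,u)$ and $q(v,u)$ on $(1,\infty)\times\R$ with the following properties. The function $\eta$ is of class $C^1$. The functions $\eta_u$ and $q$ are locally Lipschitz, and $C^1$ up to the line $v=1/\rho_1$ from either side. They satisfy
\begin{gather}
q_u=-\eta_v,\qquad q_v=\eta_u\,\frac{\mathrm d}{\mathrm dv}\,p_n^\flat(1/v),\label{pair}\\
|\eta|\leq1+u^2+E_n(\rho),\qquad\eta_u^2\leq1+u^2+2E_n(\rho),\qquad|\eta_v|\leq p_n^\flat(\rho),\label{eta1}\\
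|\eta_{uu}|\leq1,\qquad v^2\eta_{uv}^2\leq\mathbf 1_{\{\rho>\rho_1\}}\,p_n'(\rho),\label{eta2}\\
p_n^\flat(\rho)|u|\leq q\leq p_n^\flat(\rho)\sqrt{1+u^2+2E_n(\rho)},\qquad q\geq\int_0^\rho\sqrt{E_n(\xi)/3}\;(p_n^\flat)'(\xi)\dd\xi .\label{flux}
\end{gather}
\end{lemma}

\begin{prop}\label{prop:equi}
The approximate solutions satisfy
\[
\lim_{L\to\infty}\ \sup_n\int_0^T\!\!\int_0^M\big(p_n^\flat(\rho)-L\big)_+\,v\dd y\dd t=0 .
\]
Consequently, in Eulerian variables the sequence $p_n(\rho_n)$ is bounded and equi-integrable in $L^1((0,T)\times\Omega)$.
\end{prop}

\begin{proof}
Throughout the proof, $\eta$, $q$, and their derivatives are evaluated at $(\hat v,u)$. The chain rule applies to them, because $\hat v_y=0$ a.e.\ on $\{\hr=\rho_1\}$.

\medskip
\noindent\textbf{Step 1: The entropy balance.} By \eqref{lag} and \eqref{DW},
\begin{gather*}
\hat v_t=r^mu_y+\frac mrvu+\sigma,\qquad u_t=-r^m\hat p_y+r^mW_y+f,\\
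\text{where}\quad\sigma:=\hat v\hat D-vD=\hat v(s+k)-(v-\hat v)D .
\end{gather*}
By \eqref{pair} we have $q_y=-\eta_vu_y+\eta_u\hat p_y$. Since $(r^m)_y=mv/r$, it follows that
\begin{align}\label{balance}
\del_t\eta+\del_y(r^mq)=\frac mr\,v\,(q+u\eta_v)+\eta_v\sigma+\eta_u\,(r^mW_y+f).
\end{align}
From \eqref{alg}, \eqref{eta1}, and \eqref{flux} we get
\begin{align}\label{sources}
|q+u\eta_v|\leq2q,\qquad|\eta_v\sigma|\leq v\big(\hat ps+2Ks+s|D|\big).
\end{align}
Since $E_n(\hr)\leq\hat P/\rho_1$, Lemma~\ref{lem:hat} and \eqref{usup} also give
\begin{align}\label{etabounds}
\sup_t\Big(\int_0^M|\eta|\dd y+\|\eta_u\|\Big)\lesssim1,\qquad\int_0^T\!\!\int_\delta^Mv\eta_u^2\dd y\dd t\lesssim_\delta1 .
\end{align}

\medskip
\noindent\textbf{Step 2: Away from the center.} Fix $\delta\in(0,\delta_0]$. We claim that
\begin{align}\label{Q}
Q:=\int_0^T\!\!\int_\delta^Mqv\dd y\dd t\lesssim_\delta1 .
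\end{align}
Note that $Q$ is finite for each $n$, and that $r\geq r_\delta:=\delta^{1/d}$ for $y\geq\delta$.

Let $a\in(\rho_1,1)$, to be chosen below, and put $a'=(1+a)/2$. Take $b\in C^1([0,1];[0,1])$ with $b=0$ on $[0,a]$ and $b=1$ on $[a',1]$. On $[\delta,M]$ define
\[
\theta(t,y)=\int_\delta^yv\,b(\hr)\dd y'-\frac{y-\delta}{M-\delta}\int_\delta^Mv\,b(\hr)\dd y' .
\]
This function vanishes at $y=\delta$ and at $y=M$. By Lemma~\ref{lem:hat},
\[
\int_\delta^Mv\,b(\hr)\dd y\leq\varepsilon(a):=\frac{C}{aE(a)},
\]
and $\varepsilon(a)\to0$ as $a\to1$. We also have $\del_t(vb(\hr))=v\big(b(\hr)D-\hr b'(\hr)\hat D\big)$. Therefore
\begin{align}\label{theta}
|\theta|\leq\varepsilon(a),\qquad\theta_y\geq v\Big(b(\hr)-\frac{\varepsilon(a)}{\delta_0}\Big),\qquad|\theta_y|\lesssim v,\qquad|\theta_t|\lesssim_a\|D\|_v+\|\hat D\|_v .
\end{align}
We multiply \eqref{balance} by $\theta$ and integrate over $(0,T)\times(\delta,M)$. This gives
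\[
\iint r^mq\,\theta_y=\sum_{i=1}^4\mathcal A_i,
\]
where
\begin{align*}
\mathcal A_1&=\Big[\int_\delta^M\eta\theta\dd y\Big]_{t=0}^{t=T}-\iint\eta\,\theta_t,&
\mathcal A_2&=-\iint\theta\,\frac mr\,v\,(q+u\eta_v),\\
\mathcal A_3&=-\iint\theta\,(\eta_v\sigma+\eta_uf),&
\mathcal A_4&=\iint W\,(r^m\eta_u\theta)_y .
\end{align*}
\begin{itemize}[leftmargin=*]
\item The terms $\mathcal A_1$ and $\mathcal A_3$ are bounded by a constant $C_a$. This follows from \eqref{sources}, \eqref{etabounds}, \eqref{theta}, and Lemma~\ref{lem:hat}.
\item By \eqref{sources} and \eqref{theta}, we have $|\mathcal A_2|\leq2m\,\varepsilon(a)\,Q/r_\delta$.
\item For $\mathcal A_4$ we use $r^mu_y=v(D-mu/r)$ and $r^m\hat v_y=-\hat vz$ to write
\[
(r^m\eta_u\theta)_y=\eta_u\Big(\frac mrv\theta+r^m\theta_y\Big)+\theta\eta_{uu}\,v\Big(D-\frac{mu}r\Big)-\theta\,\hat v\eta_{uv}\,z .
\]
By \eqref{eta2}, \eqref{theta}, and $v>1$, the integrand of $\mathcal A_4$ is bounded by
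\[
C_\delta\,v|W|\Big(|\eta_u|+|D|+\frac{m|u|}r\Big)+C\sqrt v\,|W|\,\mathbf 1_{\{\hr>\rho_1\}}|p_n'(\hr)|^{1/2}|z| .
\]
Hence $|\mathcal A_4|\lesssim_\delta1$ by \eqref{usup}, \eqref{etabounds}, and Lemmas~\ref{lem:hat} and~\ref{lem:grad}.
\end{itemize}
It remains to bound the left-hand side from below. On $\{\hr\leq a'\}$ we have $q\lesssim_a1+|u|$ by \eqref{flux}. Together with \eqref{usup} this gives $\iint qv\,b(\hr)\geq Q-C_{a,\delta}$. Since $q\geq0$, \eqref{theta} now yields
\[
r_\delta^mQ\leq\varepsilon(a)\Big(\frac{R^m}{\delta_0}+\frac{2m}{r_\delta}\Big)Q+C_{a,\delta}.
\]
We choose $a$ so close to $1$ that the first term on the right is at most $\frac12r_\delta^mQ$. This choice does not depend on $n$, and it proves \eqref{Q}.

Now let $\xi\in(\rho_1,1)$ be arbitrary. By \eqref{flux} and $\rho\leq\hr$,
\[
q\geq\sqrt{E(\xi)/3}\,\big(\hat p-p_n^\flat(\xi)\big)_+\geq\sqrt{E(\xi)/3}\,\big(p_n^\flat(\rho)-p_1^\flat(\xi)\big)_+ .
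\]
Therefore
\begin{align}\label{outer}
\int_0^T\!\!\int_\delta^M\big(p_n^\flat(\rho)-p_1^\flat(\xi)\big)_+v\dd y\dd t\leq\frac{C_\delta}{\sqrt{E(\xi)}} .
\end{align}

\medskip
\noindent\textbf{Step 3: Near the center.} Let $\zeta(y)=\min\{y,\delta\}$ on $[0,M/2]$, and let $\zeta$ decrease linearly to $0$ on $[M/2,M]$. We multiply the momentum equation by $\zeta/r^m$ and obtain
\[
\int_0^MG\,\zeta_y\dd y=\frac{\mathrm d}{\mathrm dt}\int_0^M\frac{\zeta u}{r^m}\dd y+\int_0^M\frac\zeta{r^m}\Big(\frac{mu^2}r-f\Big)\dd y .
\]
Since $\zeta\leq\min\{\delta,r^d\}$, we have $\zeta/r^m\leq\delta^{1/d}$. By \eqref{usup} we also have $m\int_0^Mu^2/r\dd y\lesssim\|u\|\,\|D\|_v$. Integration in time thus gives
\[
\int_0^T\!\!\int_0^\delta G\dd y\dd t\leq C\delta^{1/d}+\frac{2\delta}M\int_0^T\!\!\int_{M/2}^MG\dd y\dd t\lesssim\delta^{1/d}.
\]
In the last step we used \eqref{outer} with $\delta_0$ in place of $\delta$, together with Lemma~\ref{lem:hat}. Now $p_n^\flat(\rho)=G+D-p^\sharp(\rho)$, and $v\leq1/\rho_1$ wherever $p_n^\flat(\rho)\neq0$. Moreover $\int_0^\delta|D|\dd y\leq\delta^{1/2}\|D\|_v$. Hence
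\begin{align}\label{inner}
\int_0^T\!\!\int_0^\delta p_n^\flat(\rho)\,v\dd y\dd t\lesssim\delta^{1/d}+\delta^{1/2}.
\end{align}
We add \eqref{outer} and \eqref{inner}, let $\xi\to1$, and then let $\delta\to0$. This proves the limit. The last assertion follows because $p^\sharp$ is bounded.
\end{proof}

\begin{rem}\normalfont
For $p\approx(1-\rho)^{-\beta}$, estimates \eqref{flux} and \eqref{Q} bound $p(\rho_n)$ on $\{y>\delta\}$ in $L(\log L)^{1/2}$ if $\beta=1$, and in $L^{(3\beta-1)/(2\beta)}$ if $\beta>1$.
\end{rem}


\section{Convergence}\label{sec:conv}

We return to Eulerian variables and write $(\rho_n,\vu_n)$ for the approximate solutions, extended by zero.

\subsection{Limiting functions}
By Lemma~\ref{lem:hat}, \eqref{radial}, Proposition~\ref{prop:equi}, and the Dunford-Pettis theorem, we have along a subsequence
\begin{align*}
\rho_n&\weak\rho&&\text{weakly-}\ast\text{ in }L^\infty((0,T)\times\Omega),\\
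\vu_n&\weak\vu&&\text{weakly in }L^2(0,T;W^{1,2}_0(\Omega)),\\
p_n(\rho_n)&\weak\overline p&&\text{weakly in }L^1((0,T)\times\Omega).
\end{align*}
All limits are symmetric. The function $\xi\mapsto\xi E(\xi)$ is convex and tends to infinity at $1$. Since $\rho_nE(\rho_n)\leq\hat P$, weak lower semicontinuity and Lemma~\ref{lem:hat} show that $0\leq\rho<1$ a.e.

\subsection{Limit in the continuity equation}
The pair $(\rho_n,\vu_n)$ solves the continuity equation in $(0,T)\times\R^d$, and $\rho_n\vu_n$ is bounded in $L^\infty(0,T;L^2(\Omega))$. Hence $\rho_n\to\rho$ in $C_w([0,T];L^2(\Omega))$, and therefore strongly in $C([0,T];W^{-1,2}(\Omega))$. It follows that $\rho_n\vu_n\weak\rho\vu$, and that $(\rho,\vu)$ solves the continuity equation in $(0,T)\times\R^d$ with $\rho(0)=\rho_0$.

By the DiPerna-Lions theory \cite{DL} (see also \cite[Chapter~6]{NS}), every bounded solution of the continuity equation with velocity in $L^2(0,T;W^{1,2}(\R^d))$ is renormalized and is strongly continuous in time in $L^1_{\rm loc}$. This gives \eqref{ren} and $\rho\in C([0,T];L^1(\Omega))$.

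\subsection{Limit in the momentum equation}
Let $\varphi\in C_c^\infty(\Omega\setminus\{0\};\R^d)$. By the momentum equation, the time derivatives of $\int_\Omega\rho_n\vu_n\cdot\varphi\dd x$ are equi-integrable on $(0,T)$ for large $n$. Such $\varphi$ are dense in $L^2(\Omega)$, so
\[
\rho_n\vu_n\to\rho\vu\quad\text{in }C_w([0,T];L^2(\Omega)),
\]
and hence strongly in $C([0,T];W^{-1,2}(\Omega))$. Since $\rho_n\vu_n\otimes\vu_n$ is bounded in $L^2(0,T;L^{3/2}(\Omega))$, it converges weakly in this space to $\rho\vu\otimes\vu$. Thus \eqref{mom} holds with $\overline p$ in place of $p(\rho)$ for all test functions that vanish near $x=0$.

For a general $\varphi$, symmetry allows us to replace $\varphi$ by its average $\int_{O(d)}O^T\varphi(t,Ox)\dd O$. We may therefore assume that $\varphi(t,0)=0$. Let $\chi$ be smooth, equal to $0$ near $0$, and equal to $1$ on $[1,\infty)$. The functions $\chi(|x|/\delta)\varphi$ have uniformly bounded first derivatives, which converge a.e.\ to those of $\varphi$ as $\delta\to0$. By dominated convergence, \eqref{mom} holds for $\varphi$, again with $\overline p$ in place of $p(\rho)$.


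\section{Strong convergence of the density}\label{sec:strong}

It remains to identify $\overline p$. We follow the effective flux method of Lions \cite{Lions}, and treat the non-monotone part as in \cite{Fei}. A bar denotes a weak limit in $L^1((0,T)\times\Omega)$ along a further subsequence. In particular, $\overline{\rho p}$ is the limit of the equi-integrable sequence $\rho_np_n(\rho_n)$.

\begin{lemma}\label{lem:evf}
There is $\Lambda\geq0$ such that, a.e.\ in $(0,T)\times\Omega$,
\[
\overline{\rho\div\vu}-\rho\div\vu=\overline{\rho p}-\rho\,\overline p\geq-\Lambda\big(\overline{\rho^2}-\rho^2\big).
\]
\end{lemma}

\begin{proof}
Let $G_n=p_n(\rho_n)-\div\vu_n$ and $y_n(t,r)=\int_0^r\rho_n(t,r')\,r'^{\,m}\dd r'$. Then
\[
\del_ry_n=r^m\rho_n,\qquad\del_ty_n=-r^m\rho_nu_n,
\]
and $y_n$ converges uniformly to the corresponding function $y$ of $\rho$. For $1/n<r<R$ the momentum equation reads
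\[
\del_t(\rho_nu_n)+\del_r(\rho_nu_n^2+G_n)+\frac mr\rho_nu_n^2=\rho_nf_n .
\]
We test it with $\psi y_n$, where $\psi\in C_c^\infty((0,T)\times(0,R))$ and $n$ is large. The terms $\rho_nu_n\del_ty_n$ and $\rho_nu_n^2\del_ry_n$ cancel, and we are left with
\[
\iint\psi\,r^m\rho_nG_n\dd r\dd t=-\iint y_n\Big[\rho_nu_n\psi_t+(\rho_nu_n^2+G_n)\psi_r+\Big(\rho_nf_n-\frac mr\rho_nu_n^2\Big)\psi\Big]\dd r\dd t .
\]
The same computation applies to the limit equation, with $\overline p-\div\vu$ in place of $G_n$. Indeed, $\del_r(\psi y)$ is bounded and $\del_t(\psi y)$ lies in $L^2$, so $\psi y$ is admissible by mollification. The right-hand sides converge by Section~\ref{sec:conv}, and the equality follows.

For the inequality, choose $\Lambda$ such that $p_n(\xi)+\Lambda\xi$ is nondecreasing on $[0,1)$ for all $n$. For each constant $a\in[0,1)$ we then have
\[
(\rho_n-a)\big(p_n(\rho_n)-p_n(a)\big)+\Lambda(\rho_n-a)^2\geq0 .
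\]
Passing to the limit gives, a.e.\ and simultaneously for all rational $a\in[0,1)$,
\[
\overline{\rho p}-a\,\overline p-(\rho-a)p(a)+\Lambda\big(\overline{\rho^2}-2a\rho+a^2\big)\geq0 .
\]
Since $\rho<1$ a.e., we may let $a\to\rho(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We renormalize the approximate and the limit continuity equations with $b(\xi)=\xi\log\xi$. This function is admissible by approximation, since $\xi b'-b=\xi$. The initial densities converge strongly, so for a.e.\ $\tau$,
\begin{align*}
\int_\Omega\big(\overline{\rho\log\rho}-\rho\log\rho\big)(\tau)\dd x&=-\int_0^\tau\!\!\int_\Omega\big(\overline{\rho\div\vu}-\rho\div\vu\big)\dd x\dd t\\
&\leq\Lambda\int_0^\tau\!\!\int_\Omega\big(\overline{\rho^2}-\rho^2\big)\dd x\dd t .
\end{align*}
The function $\xi\log\xi-\xi^2/2$ is convex on $[0,1]$, and hence
\[
0\leq\overline{\rho^2}-\rho^2\leq2\big(\overline{\rho\log\rho}-\rho\log\rho\big).
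\]
Gr\"onwall's inequality gives $\overline{\rho^2}=\rho^2$. Thus $\rho_n\to\rho$ in $L^2$, and a.e.\ along a subsequence. Since $\rho<1$ a.e.\ and $p_n\to p$ locally uniformly on $[0,1)$, we obtain $p_n(\rho_n)\to p(\rho)$ a.e. By Proposition~\ref{prop:equi} and Vitali's theorem, $\overline p=p(\rho)\in L^1$. This proves \eqref{mom}.

Finally, we integrate \eqref{energy} over $(0,\tau)$, and then against a nonnegative test function in $\tau$. The kinetic energy, the work of the force, and the initial energy converge. The dissipation is weakly lower semicontinuous by \eqref{radial}. Fatou's lemma applies to $P_n(\rho_n)\geq P(\rho_n)$, because $P$ is bounded below. This gives \eqref{EI}.
\end{proof}


\section{Non-existence for integrable singularities}\label{sec:sharp}

We now prove Theorem~\ref{thm2}. Here $p$ is smooth on $[0,1)$, and $1\lesssim p'(\xi)\lesssim(1-\xi)^{-1-\beta}$. We construct a smooth flow that reaches the maximal density while it is still being compressed. We then show that every symmetric weak solution must follow it.

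\subsection{A flow that reaches the maximal density}
Let $\vc U\in C_c^\infty(\Omega;\R^d)$ be symmetric, with $\vc U(x)=-x$ on $B_{3R/4}$. Choose $N\in\mathbb N$ with $\beta+1/N<1$. Let $\omega=g^N$, where $g\in C^\infty(\overline\Omega;[0,1/2])$ is symmetric and vanishes exactly on $\overline{B_{R/4}}$. Then $|\nabla\omega|\lesssim\omega^{1-1/N}$.

For $T_*\in(0,T)$, let $\tr$ solve
\[
\del_t\tr+\div(\tr\vc U)=0\ \text{ on }[0,T_*],\qquad\tr(T_*)=1-\omega .
\]
This function is smooth and positive. If $T_*$ is small, then $\tr$ is bounded away from $1$ on $\{|x|\geq R/2\}$. On $B_{R/2}$ we have, with $h=T_*-t$,
\[
\tr(t,x)=e^{-dh}\big(1-\omega(e^{-h}x)\big),\qquad1-\tr(t,x)\gtrsim h+\omega(e^{-h}x).
\]
Thus $\tr<1$ for $t<T_*$, and $|\nabla p(\tr)|\lesssim(T_*-t)^{-\beta-1/N}$. We define
\[
\vc f=\vc U\cdot\nabla\vc U+\frac{\nabla p(\tr)-\nabla\div\vc U}{\tr}\quad\text{for }t<T_*,\qquad\vc f=0\quad\text{for }t\geq T_* .
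\]
Then $\vc f\in L^1(0,T;L^\infty(\Omega))$, and $(\tr,\vc U)$ is a smooth solution of \eqref{NSE} on $[0,T_*)$. We take $\rho_0=\tr(0)$ and $\vc m_0=\rho_0\vc U$.

\subsection{Weak-strong uniqueness}
The next lemma combines the relative energy method \cite{FJN} with a pressure estimate, as was done for stronger singularities in \cite{FLN}.

\begin{lemma}\label{lem:ws}
Every symmetric weak solution $(\rho,\vu)$ with these data coincides with $(\tr,\vc U)$ on $(0,T_*)$.
\end{lemma}

\begin{proof}
Fix $t_1<T_*$, and choose $\kappa>0$ with $\tr\leq1-3\kappa$ on $[0,t_1]$. Constants may depend on $t_1$, and $\tau$ denotes a.e.\ time in $(0,t_1)$. Let $\vc w=\vu-\vc U$ and
\[
\E=\int_\Omega\frac12\rho|\vc w|^2+P(\rho)-P(\tr)-P'(\tr)(\rho-\tr)\dd x,\qquad\mathcal D=\int_\Omega|\div\vc w|^2\dd x .
\]
Since $P''=p'/\rho\gtrsim1$, we have $\|\rho-\tr\|_{L^2}^2+\|\rho\vu-\tr\vc U\|_{L^2}^2\lesssim\E$. By \eqref{radial}, we also have $\|\vc w\|^2_{W^{1,2}}\lesssim\mathcal D$. We test the momentum equation with $\vc U$ and the continuity equation with $|\vc U|^2/2-P'(\tr)$. Together with \eqref{EI} this gives the usual inequality
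\begin{align*}
\E(\tau)+\int_0^\tau\mathcal D\dd t\leq-\int_0^\tau\!\!\int_\Omega&\rho\,\vc w\otimes\vc w:\nabla\vc U+\frac{\rho-\tr}{\tr}\,\vc w\cdot\nabla\div\vc U\\
&+\big(p(\rho)-p(\tr)-p'(\tr)(\rho-\tr)\big)\div\vc U\dd x\dd t .
\end{align*}
Take $b\in C^1([0,1];[0,1])$ with $b=0$ on $[0,1-2\kappa]$ and $b=1$ on $[1-\kappa,1]$. Then
\begin{align}\label{rel}
\E(\tau)+\int_0^\tau\mathcal D\dd t\lesssim\int_0^\tau\big(\E+\sqrt{\E\mathcal D}\big)\dd t+\int_0^\tau\!\!\int_\Omega b(\rho)p(\rho)\dd x\dd t .
\end{align}
The set $\{\rho(t)>1-2\kappa\}$ has measure at most $C\E(t)$, and $b(\rho_0)=0$. Hence \eqref{ren} gives
\begin{align}\label{bmass}
\int_\Omega b(\rho(\tau))\dd x=\int_0^\tau\!\!\int_\Omega\big(b(\rho)-\rho b'(\rho)\big)\div\vu\dd x\dd t\lesssim\int_0^\tau\big(\E+\sqrt{\E\mathcal D}\big)\dd t .
\end{align}

For a symmetric function $F$ with mean value $\langle F\rangle$ over $\Omega$, put
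\[
\B F(x)=\frac x{|x|^d}\int_0^{|x|}\big(F(r)-\langle F\rangle\big)r^m\dd r .
\]
This field vanishes on $\del\Omega$, and its divergence is $F-\langle F\rangle$. It satisfies $\|\B F\|_{W^{1,2}}\lesssim\|F\|_{L^2}$ and $\|\B F\|_{W^{1,\infty}}\lesssim\|F\|_{L^\infty}$. Let $\varphi=\B(b(\rho))$. A symmetric $L^2$ field is determined by its divergence, so \eqref{ren} implies
\[
\del_t\varphi=-b(\rho)\vu+\B\big[(b(\rho)-\rho b'(\rho))\div\vu\big].
\]
Consequently $\varphi(0)=0$, and
\[
\|\nabla\varphi\|_{L^\infty}\lesssim1,\qquad\|\varphi\|_{W^{1,2}}^2\lesssim\int_\Omega b(\rho)\dd x\lesssim\E,\qquad\|\del_t\varphi\|_{L^2}^2\lesssim\E+\mathcal D .
\]
After dilation and mollification, $\varphi$ is an admissible test function in the difference of the two momentum equations. With $\vc n=\rho\vu-\tr\vc U$ we find
\begin{align*}
&\int_0^\tau\!\!\int_\Omega\big(p(\rho)-p(\tr)\big)\big(b(\rho)-\langle b(\rho)\rangle\big)\dd x\dd t=\int_\Omega(\vc n\cdot\varphi)(\tau)\dd x\\
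&\quad-\int_0^\tau\!\!\int_\Omega\vc n\cdot\del_t\varphi+(\rho\vu\otimes\vu-\tr\vc U\otimes\vc U):\nabla\varphi-\div\vc w\,\div\varphi+(\rho-\tr)\vc f\cdot\varphi\dd x\dd t .
\end{align*}
Here $|\rho\vu\otimes\vu-\tr\vc U\otimes\vc U|\lesssim\rho|\vc w|^2+\rho|\vc w|+|\rho-\tr|$, and $\vc f$ is bounded on $[0,t_1]$. With $H=1+\|p(\rho)\|_{L^1(\Omega)}\in L^1(0,T)$ we obtain
\[
\int_0^\tau\!\!\int_\Omega b(\rho)p(\rho)\dd x\dd t\lesssim\Big(\E(\tau)\int_\Omega b(\rho(\tau))\dd x\Big)^{1/2}+\int_0^\tau\big(H\E+\sqrt{\E\mathcal D}\big)\dd t .
\]
We insert this and \eqref{bmass} into \eqref{rel}. Young's inequality then gives
\[
\E(\tau)+\int_0^\tau\mathcal D\dd t\lesssim\int_0^\tau H\E\dd t,
\]
and hence $\E=\mathcal D=0$ a.e.\ in $(0,t_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that a symmetric weak solution exists on $(0,T)$. By Lemma~\ref{lem:ws} and continuity in time, $\rho(T_*)=1$ and $(\rho\vu)(T_*)=-x$ on $B_{R/4}$. Take $\psi\in C_c^\infty(B_{R/4})$ with $\psi\geq0$ and $\psi\not\equiv0$. Since $\rho\leq1$, the continuity equation gives, for small $h>0$,
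\[
0\geq\frac1h\int_\Omega\big(\rho(T_*+h)-1\big)\psi\dd x=\frac1h\int_{T_*}^{T_*+h}\!\!\int_\Omega\rho\vu\cdot\nabla\psi\dd x\dd t .
\]
The momentum is weakly continuous, so as $h\to0$ the right-hand side tends to
\[
-\int_\Omega x\cdot\nabla\psi\dd x=d\int_\Omega\psi\dd x>0 .
\]
This is a contradiction.
\end{proof}


\appendix

\section{An entropy with superlinear flux}\label{app:entropy}

We prove Lemma~\ref{lem:entropy}. Let $g(u)=\int_0^u\sqrt{1+w^2}\dd w$. For $v\geq1/\rho_1$ we put $\eta=g(u)$ and $q=0$, and all assertions are clear in this region.

For $1<v\leq1/\rho_1$ we use the variable $\tau=1/\rho_1-v$ and the sound speed $c(\tau)=\rho\sqrt{p_n'(\rho)}$. By the choice of $\rho_1$, the function $c$ is positive, nondecreasing, and of class $C^1$. Moreover,
\begin{align}\label{cE}
p_n^\flat(\rho)=\int_0^\tau c^2\dd\tau',\qquad E_n(\rho)=\int_0^\tau(\tau-\tau')\,c^2(\tau')\dd\tau' .
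\end{align}

\subsection{A positive solution operator}
Let $\gamma=c'/(2c)\geq0$. For $h\in C^\infty(\R)$ consider the Goldstein-Kac system
\[
\del_\tau F_\pm=\pm c\,\del_uF_\pm+\gamma\,(F_\mp-F_\pm),\qquad F_\pm(0,u)=h(u).
\]
With $\Gamma=\int_0^\tau\gamma$ and $\ell=\int_0^\tau c$, it is equivalent to
\[
F_\pm(\tau,u)=e^{-\Gamma(\tau)}h\big(u\pm\ell(\tau)\big)+\int_0^\tau e^{\Gamma(\tau')-\Gamma(\tau)}\gamma(\tau')\,F_\mp\big(\tau',u\pm(\ell(\tau)-\ell(\tau'))\big)\dd\tau' .
\]
This Volterra system is uniquely solved by iteration. Each step preserves positivity and commutes with translations in $u$, and $h=1$ gives $F_\pm=1$. Hence
\[
F_\pm(\tau,u)=\int h(u+w)\dd\pi_\tau^\pm(w),
\]
where $\pi_\tau^\pm$ are probability measures on $[-\ell(\tau),\ell(\tau)]$. By symmetry, they are reflections of each other.

Let $\pi_\tau=(\pi_\tau^++\pi_\tau^-)/2$ and $F=(F_++F_-)/2$. Adding and subtracting the two equations gives
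\[
\del_\tau F=\frac c2\,\del_u(F_+-F_-),\qquad\del_\tau\big(c\,(F_+-F_-)\big)=2c^2\del_uF .
\]
Therefore $F=\int h(u+w)\dd\pi_\tau(w)$ solves
\begin{align}\label{wave}
F_{\tau\tau}=c^2F_{uu},\qquad F(0,\cdot)=h,\qquad F_\tau(0,\cdot)=0 .
\end{align}

\subsection{Moments}
Let $\mu_j(\tau)=\int|w|^j\dd\pi_\tau(w)$. We apply \eqref{wave} with $h=u^2$ and with $h=u^4$, and evaluate at $u=0$. This gives $\mu_2''=2c^2$ and $\mu_4''=12c^2\mu_2$, with zero initial data. By \eqref{cE} and the monotonicity of $\mu_2$,
\[
\mu_2=2E_n,\qquad\mu_4\leq12\mu_2E_n=6\mu_2^2 .
\]
H\"older's inequality gives $\mu_2\leq\mu_1^{2/3}\mu_4^{1/3}$, and hence
\begin{align}\label{first}
\mu_1\geq\sqrt{\mu_2/6}=\sqrt{E_n/3}.
\end{align}

\subsection{The entropy pair}
Let $\eta$ be the function $F$ corresponding to $h=g$, and let $q=\int_0^\tau c^2\eta_u\dd\tau'$. By \eqref{wave} we have $q_u=\eta_\tau$ and $q_\tau=c^2\eta_u$, which is \eqref{pair}. The initial conditions in \eqref{wave} give the stated regularity across $v=1/\rho_1$.

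Since $|g''|\leq1$, we have
\[
|\eta_{uu}|\leq1,\qquad|\eta_{u\tau}|=\frac c2\,\Big|\int g''(u+w)\dd(\pi^+_\tau-\pi^-_\tau)(w)\Big|\leq c,
\]
and this is \eqref{eta2}. Integrating $|\eta_{\tau\tau}|\leq c^2$ and using \eqref{cE}, we get $|\eta_\tau|\leq p_n^\flat$ and $|\eta-g|\leq E_n$. Finally,
\[
\eta_u=\int\sqrt{1+(u+w)^2}\dd\pi_\tau(w).
\]
The measure $\pi_\tau$ is even, and $|u+w|+|u-w|=2\max\{|u|,|w|\}$. Together with \eqref{first} and Jensen's inequality, this gives
\[
\max\Big\{|u|,\sqrt{E_n/3}\Big\}\leq\eta_u\leq\sqrt{1+u^2+2E_n}.
\]
This completes \eqref{eta1}. Integrating the last inequality against $c^2\dd\tau=\mathrm dp_n^\flat$ gives \eqref{flux}.\qed


\section{Solvability of the approximate problem}\label{app:approx}

We prove Lemma~\ref{lem:approx}. Here $n$ is fixed, all constants may depend on it, and $1/n\leq r\leq R$.

Local solvability in the stated class follows from the standard contraction argument for one-dimensional viscous flows, see \cite[Chapter~2]{AKM}. The existence time depends only on the $W^{1,2}$ norms of the initial values of $v$ and $u$, and on the distance of the initial density from $0$ and $1$. It therefore suffices to bound these quantities a priori on $[0,T]$, for which we follow \cite{Kanel}.

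The stiffening of the pressure gives $P_n(\rho)\geq c(1-\rho)^{-2}-C$ with some $c>0$. Hence \eqref{energy} yields
\[
\sup_t\Big(\|u\|+\big\|(v-1)^{-1}\big\|\Big)+\int_0^T\|D\|_v^2\dd t\leq C .
\]
The derivation of \eqref{BD} uses only the differential equation in \eqref{ode}, which $\rho$ also solves. Thus \eqref{BD} holds with $(\rho,D)$ in place of $(\hr,\hat D)$. The proof of Lemma~\ref{lem:grad}, with $\chi=1$, then gives $\sup_t\|\del_y\log v\|\leq C$.

The mean value of $v$ over $(0,M)$ is constant in time and at least $1/\rho^*>1$. It follows first that $v\leq C$ and $\|v_y\|\leq C$. Next,
\[
\int_0^M|\del_y\log(v-1)|\dd y\leq\|v_y\|\,\big\|(v-1)^{-1}\big\|\leq C,
\]
so $v-1$ is bounded away from zero.

With these bounds, the momentum equation gives
\[
\Big|u_t-\frac{r^{2m}}v\,u_{yy}\Big|\leq C(1+|v_y|)(1+|u|+|u_y|).
\]
We multiply the equation by $u_{yy}$ and use $\|u\|_{L^\infty}+\|u_y\|_{L^\infty}\leq C\|u_y\|^{1/2}\|u_{yy}\|^{1/2}$. This leads to
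\[
\frac{\mathrm d}{\mathrm dt}\|u_y\|^2+c\|u_{yy}\|^2\leq C\big(1+\|u_y\|^2\big).
\]
Gr\"onwall's inequality provides the remaining bound, and the solution extends to $[0,T]$.\qed


\end{document}
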